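# Infinitely many black holes with one Killing field and the same charges

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that five dimensional AdS gravity with two massless complex scalars has black holes with only one Killing field of arbitrarily large size, and arbitrarily close to the BPS bound. Throughout an explicit region of energy and angular momenta, apart from a discrete set of values of $E-J_1-J_2$, infinitely many of them carry exactly the same charges. For equal angular momenta this region is the entire wedge between the onset of superradiance and the BPS bound. The solutions are labelled by a large azimuthal number $m$. Their entropy approaches that of a grey galaxy from below, and we determine the leading correction in $1/m$.

## 1 Introduction

The rigidity theorem gives a stationary rotating black hole a second Killing field [1]. It does not exclude a black hole whose only symmetry is the one generating its horizon, and it was suggested in [2] that superradiance produces such objects in anti-de Sitter (AdS) space. Dias, Horowitz and Santos (DHS) found the first examples by perturbation theory and numerics [3]. They used a doublet of massless scalars in five dimensions, in a mode with azimuthal number $m=1$. Their black holes have equal angular momenta, radii below about $0.14$ and angular velocities above $4$ in AdS units. They occupy a thin band of the phase diagram.

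Similar methods have since given solutions in higher odd dimensions [4], vacuum "black resonators" [5, 6], and solutions with higher $m$ in theories where the number of scalars grows with $m$ [7]. Niehoff, Santos and Way argued, from perturbation theory at small charges in four dimensions, that given charges in the superradiant regime support an infinite sequence of black holes labelled by $m$ [8]. Kim et al. proposed that the instability ends in a "grey galaxy", a black hole of unit angular velocity surrounded by a distant thermal gas [9]. The five dimensional version is described in [10]. Grey galaxies reach the BPS bound, which in five dimensions is $E=|J_1|+|J_2|$, but they are coarse-grained configurations with backreaction computed to leading order. The published existence theorems for hairy black holes closest to our problem [11, 12, 13] concern a small amount of hair on a known solution.

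Our aim is to prove that the infinite sequence exists in the theory of DHS, with its two scalars and with no smallness condition on the charges. The horizon can be arbitrarily large, the angular momenta can be unequal, and the hair can carry nearly all of the energy. The precise statement is the theorem in section 2.4.

The physical picture comes from [9]. A mode with large $m$ sits at radius $r\sim\sqrt m$, where it can hold a finite energy at very low density. We place two such modes around a Myers-Perry-AdS black hole and control their backreaction exactly. The entropy we obtain agrees with the non-interacting models used in [8, 9]. Two technical devices are also borrowed: complex Riemannian metrics for stationary black holes [12], and the DeTurck gauge [14].

## 2 Model

### 2.1 Equations of motion

We set the AdS radius and Newton's constant to one. The Lagrangian is $(R+12-2|\nabla\vec\Pi|^2)/16\pi$ with $\vec\Pi=(\Pi_1,\Pi_2)$, so

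$$R_{ab}+4g_{ab}=F_{ab}\equiv2\,\mathrm{Re}\sum_A\partial_a\bar\Pi_A\,\partial_b\Pi_A,\qquad \Box\Pi_A=0. \tag{2.1}$$

We write $T_{ab}=F_{ab}-\frac12F^c{}_c\,g_{ab}$.

Points of $S^3$ are $(\cos\theta\,e^{i\phi_1},\sin\theta\,e^{i\phi_2})$, and $\xi_i=\partial/\partial\phi_i$. The metric will be invariant under $\partial_t$, $\xi_1$, $\xi_2$ and the reflection $(t,\phi)\to(-t,-\phi)$. For the scalars we take

$$\Pi_A=u_A(r,\theta)\,e^{i\alpha_A},\qquad \alpha_A=\mathbf m^A\cdot\tilde\phi,\qquad \tilde\phi_i=\phi_i-\Omega_it, \tag{2.2}$$

where $u_A$ is real and

$$\mathbf m^1=p\,(q,1),\qquad \mathbf m^2=p\,(1,q),\qquad m=p\,(q+1).$$

The doublet of [3] has $p=1$, $q=0$. We will fix an integer $q\ge2$ and take the integer $p$ large.

The source $F=2\sum_A(du_A\otimes du_A+u_A^2\,d\alpha_A\otimes d\alpha_A)$ has all the symmetries of the metric. The scalars themselves are invariant under

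$$K=\partial_t+\Omega_1\xi_1+\Omega_2\xi_2. \tag{2.3}$$

As in [3], a Killing field of a solution must preserve both $g$ and $\vec\Pi$.

### 2.2 Boundary conditions

At infinity we require that $\vec\Pi=O(r^{-4})$, and that $g-g_{\rm AdS}=O(r^{-\nu})$ for every $\nu<4$, with two derivatives, in an orthonormal frame of global AdS. The conformal boundary is then the static, round $\mathbb R\times S^3$.

The inner boundary is a bifurcate Killing horizon generated by $K$, with cross sections $S^3$. We require all fields to extend analytically across it.

### 2.3 Conserved quantities and thermodynamics

Let $\Sigma$ be the slice $t=0$, with future unit normal $n$. For a vector field $X$, define

$$j_X(g)=\frac1{8\pi}\Big(R_{ab}-\tfrac12Rg_{ab}-6g_{ab}\Big)X^an^b\,d\mathrm{vol}_\Sigma .$$

We use the following facts from the covariant phase space formalism [15]. Suppose that $X$ is a Killing field of a metric $\hat g$, and let $h$ be a perturbation of $\hat g$.

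1. The linearisation of $j_X$ at $\hat g$ is an exact form $d\mathbf k_X[h]$, plus a term bounded by $C|X|\,|h|\,|\mathrm{Ric}(\hat g)+4\hat g|\,d\mathrm{vol}_\Sigma$. The form $\mathbf k_X[h]$ is linear in $h$ and $\nabla h$.
2. If $X$ generates a bifurcate horizon of temperature $T$, the integral of $\mathbf k_X[h]$ over the bifurcation surface is $T\delta S$. Here $\delta S$ is the linearised change of the entropy, which is one quarter of the area.
3. The integral of $\mathbf k_X[h]$ at infinity is the change in the charge $Q_X$, where $Q_{\partial_t}=E$, $Q_{\xi_i}=-J_i$, and AdS has zero charges.

For the last statement any falloff $\nu>2$ suffices, because terms quadratic in the deviation from AdS then drop out [16]. These charges agree with the Ashtekar-Das charges used in [3]; see [17]. We call $\mathcal E=E-J_1-J_2$ the twist.

### 2.4 Myers-Perry-AdS cores and the main result

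We need only the equal-spin Myers-Perry-AdS black holes [18] with $\Omega_1=\Omega_2=1$, which we call cores. Setting $r_+^2=y>0$ and $\Omega_H=1$ in the formulae of [3, section 2.4] gives

$$g_y=-N^2dt^2+\frac{dr^2}f+r^2\Big[\eta\,(\sigma-w\,dt)^2+d\theta^2+\sin^2\theta\cos^2\theta\,(d\phi_1-d\phi_2)^2\Big], \tag{2.4}$$

where $\sigma=\cos^2\theta\,d\phi_1+\sin^2\theta\,d\phi_2$, $N^2=f/\eta$, and

$$f=\frac{(r^2-y)D}{r^4},\qquad D=r^4+(1+y)r^2-y^2,\qquad \eta=1+\frac{y^3}{r^4},\qquad w=\frac{y^2(1+y)}{r^4+y^3}.$$

Each of the two angular momenta equals $J_y$, and

$$\mathcal E_y=\frac\pi8y(3+2y),\quad J_y=\frac\pi4y^2(1+y),\quad S_y=\frac{\pi^2}2\sqrt{y^3(1+y)},\quad T_y=\frac1{2\pi}\sqrt{\frac{1+y}y}. \tag{2.5}$$

These obey $d\mathcal E_y=T_y\,dS_y$. Every positive twist belongs to exactly one core.

**Theorem.** *There is a set $\mathcal Y\subset(0,\infty)$, with finitely many points in each bounded interval, such that the following holds. Let $y\notin\mathcal Y$, and let $E,J_1,J_2$ satisfy*

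$$E-J_1-J_2=\mathcal E_y,\qquad J_1>J_y,\qquad J_2>J_y. \tag{2.6}$$

*Then, for a suitable $q$ and all sufficiently large $p$, equations (2.1) have a black hole solution of the form (2.2) that obeys the conditions of section 2.2 and has exactly the charges $E,J_1,J_2$. Its only Killing fields are the multiples of $K$. As $m\to\infty$, the metric converges to $g_y$ on compact sets, and*

$$\Omega_i=1+\frac{4+o(1)}m,\qquad T\to T_y,\qquad S=S_y-\frac{4(J_1+J_2-2J_y)+o(1)}{m\,T_y}. \tag{2.7}$$

The angular velocities take infinitely many values, so infinitely many of these solutions are distinct. Reversing an angle gives the same result for other signs of the $J_i$. The region (2.6) is the "rank 4" grey galaxy region of [10], and $S_y$ is the grey galaxy entropy there.

## 3 Linear results

The proof needs two linear results, one on metric perturbations of the core and one on scalar modes with large $m$. We first put the equations in elliptic form.

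### 3.1 The Euclidean section

Write $\Omega_i=1+\delta_i$ and $|z|^2=r^2/y-1$. Fix a smooth function $\chi(|z|)$ that vanishes for $|z|\le1$ and equals one for $|z|\ge2$. Substituting $d\phi_i=d\tilde\phi_i+(1+\chi\delta_i)dt$ in (2.4) gives the reference metric

$$\hat g=-N^2dt^2+\frac{dr^2}f+\gamma_r(d\tilde\phi+W\,dt),\qquad W_i=1-w+\chi\delta_i, \tag{3.1}$$

where $\gamma_r$ is the metric of the sphere at radius $r$. For $|z|\le1$ this is the core, with horizon generator $K$. For $|z|\ge2$ it is again the core, in the angles $\phi_i=\tilde\phi_i+\Omega_it$.

Now set $t=-i\tau/\kappa$ with $\kappa=2\pi T_y$, and let $\tau$ be the argument of $z\in\mathbb C$. Then $\hat g$ becomes a complex metric on $\mathcal M=\mathbb C\times S^3$. Dropping $W$ gives a Riemannian metric $G_y$. The value of $\kappa$ makes $G_y$ smooth at $z=0$, and $\hat g$ is smooth there too, since $W=O(|z|^2)$.

The metric $G_y$ is conformally compact and asymptotically hyperbolic, with volume element $\kappa^{-1}r^3dr\,d\tau\,d\Omega_3$. Relative to it, $\hat g$, its inverse and their derivatives are bounded. Tensor norms refer to $G_y$ unless we say otherwise.

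Call a complex tensor on $\mathcal M$ *admissible* if:

- it is invariant under rotations of $\tau,\tilde\phi_1,\tilde\phi_2$;
- it is invariant under $(\tau,\tilde\phi)\to(-\tau,-\tilde\phi)$;
- the map $\tau\to-\tau$ sends it to its complex conjugate.

Admissible tensors continue back to real Lorentzian tensors with the symmetries of section 2.1. The scalars do not depend on $t$ at fixed $\tilde\phi$, so we may solve (2.1) on $\mathcal M$.

Let $X^k_\nu$ be the space of admissible symmetric 2-tensors $h$ with $r^\nu h\in C^{k,1/4}(\mathcal M)$. These spaces do not depend on $y$, and their norms are uniformly equivalent for $y$ in compact sets. We write $\|h\|$ for one fixed norm on $X^2_{5/2}$.

We look for $g=\hat g+h$. Since $K$ is spacelike at large $r$ when $\Omega_i>1$, the equations are not elliptic as they stand. However, $\mathrm{Re}\,\hat g^{-1}=G_y^{-1}-N^{-2}(W\cdot\xi)^{\otimes2}$ and $|W_i|/N\le C/r$. For a large constant $c_0$ and small $\|h\|$, the tensor

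$$\mathcal A=\mathrm{Re}\,g^{-1}+c_0r^{-2}(\xi_1\otimes\xi_1+\xi_2\otimes\xi_2) \tag{3.2}$$

is therefore uniformly positive. The Lie derivatives along $\xi_i$ act on $h$ and $\Pi_A$ by constants. Adding the last term of (3.2) to the principal part of an equation thus changes it only at lower order.

With $\zeta^a=g^{bc}(\Gamma^a_{bc}(g)-\Gamma^a_{bc}(\hat g))$, the gauge-fixed Einstein equation is

$$\mathcal N(g)\equiv\mathrm{Ric}(g)+4g-\nabla_{(a}\zeta_{b)}=F. \tag{3.3}$$

We expand it as

$$\mathcal N(\hat g+h)=\mathcal N(\hat g)+\tfrac12P_{y,\delta}h+\mathcal R(h).$$

The first term is $O(|\delta|)$ and is supported in $1\le|z|\le2$. The remainder is at least quadratic, with

$$\|\mathcal R(h)\|_{X^0_5}\le C\|h\|^2,\qquad \|\mathcal R(h)\|_{L^2}\le C\|h\|\,\|h\|_{H^2}. \tag{3.4}$$

The coefficients of $P_{y,\delta}$ differ by $O(|\delta|)$ from those of $P_y\equiv P_{y,0}=\nabla^*\nabla-2\mathring R$. Here $(\mathring Rh)_{ab}=R_{acbd}h^{cd}$, and the connection and curvature are those of the complex core.

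### 3.2 Metric perturbations of the core

**Proposition 1.** *There is a set $\mathcal Y$ as in the theorem such that, for $y\notin\mathcal Y$, the operator $P_y$ is an isomorphism $X^2_\nu\to X^0_\nu$ for $5/2\le\nu<4$. It is also an isomorphism $H^2\to L^2$ on admissible tensors.*

*Proof.* We first compare $P_y$ with a Riemannian operator. An orthonormal coframe for the complex core consists of

$$\vartheta^0=N\,d\tau/\kappa,\qquad \vartheta^1=dr/\sqrt f,\qquad \vartheta^2=r\sqrt\eta\,\big(\tilde\sigma+(1-w)dt\big),$$

together with $r$ times a coframe on the base $S^2$ of the Hopf fibration. Here $\tilde\sigma$ is $\sigma$ with $\tilde\phi$ in place of $\phi$. Dropping $(1-w)dt$ gives a coframe for $G_y$. We identify tensors that have the same components in the two coframes. This identification is smooth on $\mathcal M$ and bounded with its derivatives.

The components of an admissible tensor do not depend on $\tau$ or on the Hopf angle, so the two frames differentiate them in the same way. The structure equations differ only by the term $i\,r\eta w'\,\vartheta^1\wedge\vartheta^0$ in $d\vartheta^2$, where

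$$|r\eta w'|=\frac{4y^2(1+y)}{\eta r^4}.$$

On admissible tensors the covariant derivative of the core is therefore $\nabla^{G_y}+\Gamma$, for a smooth tensor $\Gamma$ of this size. It follows that

$$P_y=\Delta_L(G_y)+8+B,$$

where $\Delta_L$ is the Lichnerowicz operator and $B$ is a first order operator with coefficients $O(r^{-4})$.

On an asymptotically hyperbolic 5-manifold, $\Delta_L+8$ is Fredholm of index zero from $H^2$ to $L^2$, and from $r^{-\nu}C^{2,1/4}$ to $r^{-\nu}C^{0,1/4}$ for $0<\nu<4$ [19, Theorem C and Proposition D]. The same holds on admissible tensors, since the operator is self-adjoint and commutes with the symmetries. As $B$ is compact, $P_y$ is also Fredholm of index zero on these spaces.

It is then enough to prove injectivity on $X^2_{5/2}$. This gives injectivity on the smaller spaces $X^2_\nu$, and it makes the closed range in $L^2$ dense. Moreover, $P_y:X^2_{5/2}\to X^0_{5/2}$ depends analytically on $y\in(0,\infty)$. By the analytic Fredholm theorem, it remains only to prove injectivity for all sufficiently small $y$.

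Suppose that $P_yh=0$ with $h\ne0$ and $y\le1$. In this paragraph constants are independent of $y$, and $\nabla$ and $\Delta$ refer to $G_y$. For $r\ge2\sqrt y$ the structure equations give $|\Gamma|\le Cy^2/r^4$ and $|\nabla\Gamma|\le Cy/r^4$. They also show that the curvature components of the core differ from those of hyperbolic space by at most $Cy/r^4$. In hyperbolic space $\mathrm{Re}\langle\mathring Rh,h\rangle\le|h|^2$. Hence

$$|h|\,\Delta|h|\ge|\nabla h|^2-\big|d|h|\big|^2-\Big(2+\frac{Cy}{r^4}\Big)|h|^2-C|\Gamma|\,|h|\,|\nabla h|.$$

Using $|\nabla h|\le|d|h||+(|\nabla h|^2-|d|h||^2)^{1/2}$ in the last term and completing the square, we get

$$\Delta|h|\ge-\Big(2+\frac{Cy}{r^4}\Big)|h|-C|\Gamma|\,\big|d|h|\big|.$$

The function $r^{3/2}|h|$ tends to zero at infinity, so it attains its maximum. If it does so at a point with $r\ge2\sqrt y$, then $|d|h||=\frac32r^{-1}\sqrt f\,|h|$ there, and

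$$-2-\frac{Cy}{r^4}\le\frac{\Delta|h|}{|h|}\le r^{3/2}\Delta r^{-3/2}\le-\frac{15}4-\frac3{4r^2}+\frac{Cy}{r^4}.$$

We used $\Delta=r^{-3}\partial_r\,r^3f\,\partial_r$ on radial functions. This forces $r^2\le Cy$, so the maximum always lies in a fixed compact set $|z|\le C$.

Now assume that such an $h$ exists along a sequence $y\to0$. The rescaled cores $y^{-1}g_y$ converge smoothly, on compact subsets of $\mathcal M$, to the Riemannian Schwarzschild-Tangherlini metric. Normalise the maximum of $(1+|z|^2)^{3/4}|h|$ to one, with the norm taken in the rescaled metric. By elliptic estimates a subsequence converges to a nonzero admissible solution of $\nabla^*\nabla h=2\mathring Rh$ on the limit, with $|h|=O(|z|^{-3/2})$. Appendix A shows that its real and imaginary parts vanish, a contradiction. ∎

### 3.3 Scalar clouds at large $m$

Fix $q\ge2$ and compact intervals $I,I_1,I_2\subset(0,\infty)$. Let $\mathcal C$ be the set of data

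$$y\in I,\qquad e_A\equiv\mathbf m^A\cdot\delta\in[3,5],\qquad s_A\in I_A,\qquad \|h\|\le m^{-1/10}. \tag{3.5}$$

The $e_A$ determine $\delta$, and $\delta=O(1/m)$. The $s_A$ will set the amplitudes of the scalars. From now on, positive constants $c,C$ and error terms are uniform on $\mathcal C$ for large $m$.

We treat one scalar at a time, drop the index $A$, and write $\mathbf m=(m_1,m_2)$. The wave equation on $g=\hat g+h$ reads $-\Box u+Vu=0$, with $V=g^{-1}(d\alpha,d\alpha)$. We replace it by the eigenvalue problem

$$\lambda=\inf\frac{\int(|du|_g^2+Vu^2)\,dv}{\int m\,r^{-2}u^2\,dv}. \tag{3.6}$$

The infimum is over $u(r,\theta)$ with $ue^{i\alpha}\in H^1(\mathcal M)$, and $dv=\sqrt{-g}\,d^4x=(1+O(|h|))\,r^3dr\,d\Omega_3$ on $\Sigma$. A minimiser solves the wave equation exactly when $\lambda=0$. Define

$$\Theta=(m_1\tan\theta-m_2\cot\theta)^2,\qquad U=\frac{m^2}{r^4}+\frac\Theta{r^2}.$$

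**Proposition 2.** *For large $m$, there is a unique minimiser that is positive off the axes $\theta=0,\pi/2$ and is normalised by*

$$\frac{m^2}{4\pi}\int r^{-2}u^2\,dv=s. \tag{3.7}$$

*It satisfies*

$$\lambda=8-2e+o(1),\qquad \int(|du|^2+Uu^2)\,dv\le\frac Cm. \tag{3.8}$$

*Its contribution to the source satisfies*

$$|F|\le\frac C{mr},\qquad \|F\|_{X^0_{5/2}}\le Cm^{-1/8},\qquad \|F\|_{L^2}\le Cm^{-3/4}. \tag{3.9}$$

*Proof.* The functions in (2.4) obey the identity

$$\frac1{r^2\eta}-\frac{(1-w)^2}{N^2}=\frac1D.$$

Inverting (3.1) therefore gives

$$\hat g^{-1}(d\alpha,d\alpha)=\frac{m^2}D+\frac\Theta{r^2}-\frac{\chi e\,\big(2m(1-w)+\chi e\big)}{N^2}. \tag{3.10}$$

The perturbation $h$ changes this by at most $C\|h\|r^{-5/2}(m^2+\Theta)/r^2\le C\|h\|U$. Since $r^4\le D\le Cr^4$, we find

$$V=\big(1+O(r^{-2})+O(\|h\|)\big)U-\frac{2em}{r^2}+O\Big(\frac m{r^4}+\frac1{r^2}\Big),\qquad V\ge cU-\frac{Cm}{r^2}. \tag{3.11}$$

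For fixed $m$, the numerator of (3.6) plus a large multiple of the denominator is equivalent to the squared $H^1$ norm of $ue^{i\alpha}$. This uses the Poincaré inequality of the asymptotically hyperbolic end. The denominator is compact with respect to that norm, because $r^{-2}\to0$. So a minimiser exists. By the strong maximum principle it is unique up to scale and has one sign off the axes.

*The eigenvalue.* On $0<r<\infty$ consider the model inequality

$$\int\big(r^2u_r^2+r^{-2}u_\theta^2+Uu^2\big)\,r^3dr\,d\Omega_3\ \ge\ 8\int\frac m{r^2}u^2\,r^3dr\,d\Omega_3. \tag{3.12}$$

It holds, with equality at

$$u_0=r^{-4}e^{-m/2r^2}\cos^{m_1}\!\theta\,\sin^{m_2}\!\theta,$$

because $u_0$ is a positive solution of the associated equation. Indeed,

$$-r^{-3}\partial_r(r^5\partial_ru_0)+\frac{m^2}{r^4}u_0=\frac{6m}{r^2}u_0,\qquad (-\Delta_{S^3}+\Theta)u_0=2m\,u_0.$$

Choose cutoffs with $\chi_1^2+\chi_2^2=1$, depending on $r/m^{1/4}$, with $\chi_1$ supported in $r\le2m^{1/4}$ and $\chi_2$ in $r\ge m^{1/4}$. Splitting the numerator of (3.6) between $\chi_1u$ and $\chi_2u$ costs $\int(|d\chi_1|^2+|d\chi_2|^2)u^2dv$. This is $O(m^{-1/2})$ times the denominator.

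On the support of $\chi_1$, (3.11) gives $V\ge8m/r^2$ for large $m$. On the support of $\chi_2$, the numerator is $1+o(1)$ times the left side of (3.12), minus $2e+o(1)$ times the denominator. Thus $\lambda\ge8-2e-o(1)$. The trial function $\chi_2u_0$ gives the opposite inequality, since the relative weight of $u_0$ in $r\le2m^{1/4}$ is exponentially small in $\sqrt m$. The integral bound in (3.8) now follows from (3.7) and (3.11).

*Pointwise bounds on $u$.* By (3.11),

$$-\Box u=\Big(\frac{\lambda m}{r^2}-V\Big)u\le\Big(\frac{Cm}{r^2}-\frac{cm^2}{r^4}\Big)u\le Cu. \tag{3.13}$$

On invariant functions $\Box$ is the uniformly elliptic divergence form operator with coefficients $\mathcal A$. The inequality also holds weakly across the axes, where $u=|\Pi|$ vanishes. The local bound for subsolutions [20, Theorem 8.17] gives $u(x)^2\le C\int_{B_x}u^2$, with $B_x$ a ball of fixed small radius about $x$.

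The function $\Theta$ vanishes at a single angle $\theta_0\in(0,\pi/2)$, which does not depend on $p$. Suppose that $\theta(x)$ lies in a fixed small neighbourhood of $\theta_0$. Then the orbit of $B_x$ under the three rotations contains at least $cr^3$ disjoint copies of $B_x$, and $U\ge cm^2/r^4$ on them. Otherwise it contains at least $cr^2$ disjoint copies, and $U\ge cm^2/r^2$ on them. In both cases (3.8) gives

$$u^2\le Cr/m^3. \tag{3.14}$$

For a large fixed $R$ and $r\ge R\sqrt m$, (3.13) gives $-\Box u\le u$, while $-\Box r^{-3}\ge2r^{-3}$. The second inequality implies $\int|dv'|_g^2\ge2\int v'^2$ for invariant $H^1$ functions $v'$ supported in this region. Take $v'=(u-C'r^{-3})_+$, with $C'$ chosen from (3.14) so that $v'$ vanishes at $r=R\sqrt m$. The two differential inequalities give $\int|dv'|_g^2\le\int v'^2$, so $v'=0$. Hence

$$u\le Cm^{-5/4}(\sqrt m/r)^3\qquad(r\ge R\sqrt m). \tag{3.15}$$

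*The source.* The field $\Pi=ue^{i\alpha}$ solves

$$-\mathrm{div}(\mathcal A\,d\Pi)=(\lambda m+c_0|\mathbf m|^2)\,r^{-2}\,\Pi.$$

Put $L=1+m/r$. Schauder estimates on balls of radius comparable to $1/L$ give

$$|F|\le CL^2\sup u^2,\qquad \|F\|_{C^{0,1/4}(B_x)}\le CL^{9/4}\sup u^2,$$

with the supremum over a ball of twice the radius of $B_x$.

For $r\le R\sqrt m$, (3.14) then gives $|F|\le C/(mr)$ and

$$r^{5/2}\|F\|_{C^{0,1/4}(B_x)}\le Cm^{-3/4}r^{5/4}\le Cm^{-1/8}.$$

For $r\ge R\sqrt m$, the bounds $C/(mr)$ and $Cm^{-1/8}$ follow from (3.15) and $L\le C\sqrt m$.

Finally, $|F|\le C(|du|^2+Uu^2+m^2u^2/r^2)$. By Cauchy-Schwarz, (3.7) and (3.8), we have $\int m^2u^2r^{-3}dv\le Cm^{-1/2}$. Therefore

$$\|F\|_{L^2}^2\le\frac Cm\int\frac{|F|}r\,dv\le Cm^{-3/2}.\qquad ∎$$

## 4 Hairy black holes

We now solve for the metric, the angular velocities and the amplitudes together. Since the charges are prescribed, we first need expressions for them that make sense before the field equations hold.

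### 4.1 Energy and angular momenta

Each point of $\mathcal C$ determines $g$, both scalars, and hence $T_{ab}$. For $X\in\{K,\xi_1,\xi_2\}$ put

$$t_X=\frac1{8\pi}T_{ab}X^an^b\,d\mathrm{vol}_\Sigma,\qquad \rho_X=j_X(\hat g+h)-j_X(\hat g)-d\mathbf k_X[h],$$

and define

$$\tilde Q_X=Q_X(\hat g)+\oint_{z=0}\mathbf k_X[h]+\int_\Sigma\big(t_X-j_X(\hat g)-\rho_X\big). \tag{4.1}$$

If Einstein's equation holds, the last integrand is $d\mathbf k_X[h]$. Then $\tilde Q_X=Q_X(g)$ by Stokes' theorem.

By fact 1 of section 2.3,

$$|\rho_X|\le C|X|\,(|h|+|\nabla h|)\big(|h|+|\nabla h|+|\nabla^2h|+|\delta|\,1_{1\le|z|\le2}\big)\,d\mathrm{vol}_\Sigma. \tag{4.2}$$

At large $r$ this is $O(\|h\|^2r^{-2})\,dr\,d\Omega_3$. So $\rho_X$ is integrable and contributes $o(1)$ to (4.1). The horizon term and $j_X(\hat g)$ also contribute $o(1)$.

Since $K\Pi_A=0$, equations (3.6) and (3.7) give

$$\int t_K=\frac1{8\pi}\sum_A\int(|du_A|_g^2+V_Au_A^2)\,dv=\sum_A\frac{\lambda_As_A}{2m}. \tag{4.3}$$

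For the rotations,

$$t_{\xi_i}=-\frac1{4\pi}\sum_Am^A_i\,u_A^2\,g^{-1}(dt,d\alpha_A)\,dv.$$

The region $|z|\le2$ contributes $O(1/m)$, by the first bound in (3.9). Outside it,

$$m\,g^{-1}(dt,d\alpha_A)=\frac{m^2}{r^2}+O\Big(U_A+\frac m{r^2}\Big).$$

Using (3.7) and (3.8), we obtain $\int t_{\xi_i}=-\sum_As_Am_i^A/m+O(1/m)$.

Set $\tilde J_i=-\tilde Q_{\xi_i}$ and $\tilde{\mathcal E}=\tilde Q_K+\delta\cdot\tilde J$. For a solution these are the angular momenta and the twist. We have shown that

$$\tilde{\mathcal E}=\mathcal E_y+o(1),\qquad \tilde J_i=J_y+\sum_As_A\frac{m^A_i}m+o(1). \tag{4.4}$$

### 4.2 Existence

Let the charges satisfy (2.6), and write $y_*\notin\mathcal Y$ for the value of $y$ appearing there. Choose $q$ so large that $(J_1-J_{y_*},J_2-J_{y_*})$ lies strictly inside the cone spanned by $(q,1)$ and $(1,q)$. For $y$ near $y_*$, the equations

$$\sum_As_A(y)\frac{m_i^A}m=J_i-J_y$$

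then have a positive solution $s_A(y)$ that does not depend on $p$.

Take for $I$ a short interval, disjoint from $\mathcal Y$, with $y_*$ in its interior. Take $I_A$ to contain $s_A(I)$ in its interior. By Proposition 1 and $\delta=O(1/m)$, the inverses $P_{y,\delta}^{-1}$ exist for large $m$. They are uniformly bounded $X^0_{5/2}\to X^2_{5/2}$ and $L^2\to H^2$.

Define a map $(y,e,s,h)\mapsto(y',e',s',h')$ on $\mathcal C$ by

$$\begin{aligned}
h'&=2P_{y,\delta}^{-1}\big(F-\mathcal N(\hat g)-\mathcal R(h)\big), & e_A'&=e_A+\tfrac12\lambda_A,\\
\mathcal E_{y'}&=\mathcal E_y+\mathcal E_{y_*}-\tilde{\mathcal E}, & \sum_A(s'_A-s_A)\frac{m_i^A}m&=J_i-\tilde J_i .
\end{aligned}\tag{4.5}$$

By (3.4), (3.8), (3.9) and (4.4),

$$\|h'\|\le C(m^{-1/8}+m^{-1}+m^{-1/5}),\quad e'_A=4+o(1),\quad y'=y_*+o(1),\quad s_A'=s_A(y)+o(1). \tag{4.6}$$

So for large $m$ the map sends $\mathcal C$ into itself.

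Fix such an $m$, and give $h$ the topology of the $C^2$ norm with weight $r^{9/4}$. The convex set $\mathcal C$ is then compact. To check continuity, take a convergent sequence in $\mathcal C$.

- The quadratic forms in (3.6) converge in norm. Hence the simple eigenvalues $\lambda_A$ and the minimisers $u_A$ converge, the latter also locally in $C^1$ by elliptic estimates.
- The $\tilde Q_X$ converge by dominated convergence, using (4.2) and the bound $F=O(r^{-6})$ that follows from (3.15).
- The $h'$ are bounded in $X^2_{5/2}$. Every limit point solves the limiting linear equation, whose solution is unique.

Schauder's theorem now gives a fixed point. At the fixed point $\lambda_A=0$, so the scalars solve the wave equation. The metric solves (3.3), and $\tilde{\mathcal E}=\mathcal E_{y_*}$, $\tilde J_i=J_i$. By (3.2), the equations for $h$ and $\vec\Pi$ form a strongly elliptic system with scalar principal symbol. The solution is therefore smooth, and it is analytic for $|z|<1$ [21].

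It remains to show that $\zeta=0$. The tensor $T_{ab}$ is conserved, so the Bianchi identity applied to (3.3) gives

$$\nabla^a\nabla_a\zeta_b+R_b{}^a\zeta_a=0.$$

Since $\zeta$ is admissible, it is real and has only $dr$ and $d\theta$ components. It decays like $r^{-5/2}$, as does its derivative. We can thus contract with $\zeta$ and integrate by parts:

$$\int\big(|d\zeta|_g^2+(\mathrm{div}\,\zeta)^2-2\,\mathrm{Ric}(\zeta,\zeta)\big)\,dv=0.$$

The contractions involve only the $(r,\theta)$ block of $g$, which is positive definite. On that block $\mathrm{Ric}\le-3g$, because $\|h\|$ and $\delta$ are small. Hence $\zeta=0$.

We have solved (2.1), and by section 4.1 the solution has the prescribed charges. Also $e_A=4+o(1)$ gives $\delta_i=(4+o(1))/m$. Since $y\to y_*$ and $\|h\|\to0$, the metric converges to $g_{y_*}$ in $C^2$ on compact sets.

### 4.3 Horizon, infinity and symmetries

Continue back to real $t$. The metric is Lorentzian for $r>\sqrt y$, and $t$ is a time function there, since $h$ is uniformly small.

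Near $z=0$, the analytic fields are invariant under rotations of $z$. They are therefore built from power series in $z\bar z$ and the invariant forms $z\,d\bar z$, $\bar z\,dz$ and $dz\,d\bar z$. The continuation replaces $z$ and $\bar z$ by $|z|e^{-\kappa t}$ and $|z|e^{\kappa t}$. Treating these as independent real Kruskal coordinates extends the solution analytically across a bifurcate Killing horizon. Its generator is $K$ and its temperature is $T_y$, which tends to $T_{y_*}$.

At infinity, $F$ and $\mathcal R(h)$ lie in $X^0_\nu$ for every $\nu<4$. For $|z|\ge2$, shifting the angles by $\delta_it$ turns $P_{y,\delta}$ into $P_y$. Proposition 1, applied to a cutoff of $h$, then gives $h\in X^2_\nu$ for every $\nu<4$.

For the scalars, $-\Box(r^{-4}-r^{-5})=5r^{-5}+O(r^{-6})$ and $V_A\ge-Cm/r^2$. So $r^{-4}-r^{-5}$ is a supersolution for $r\ge Cm$, with $C$ large. The comparison used for (3.15) gives $\vec\Pi=O(r^{-4})$. All the conditions of section 2.2 hold.

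Now let $X$ be any Killing field of $g$ with $X\vec\Pi=0$. Off the axes it annihilates both phases $\alpha_A$, and hence both angles $\tilde\phi_i$. Being Killing, it also annihilates the functions $g^{ij}=g^{-1}(d\tilde\phi_i,d\tilde\phi_j)$. For the core, the computation behind (3.10) gives

$$g^{12}=\frac1D-\frac1{r^2},\qquad g^{11}-g^{12}=\frac1{r^2\cos^2\theta}.$$

These two functions of $(r,\theta)$ have independent differentials on some open set. By the convergence just proved, the same is true for our solutions when $m$ is large.

On that set $X=\beta K$ for some function $\beta$. Killing's equation reduces to $\nabla_{(a}\beta\,K_{b)}=0$, so $\beta$ is locally constant. A Killing field is determined by its values on an open set, so $X$ is a constant multiple of $K$ everywhere. Because $\Omega_i>1$, this field is spacelike near infinity, and the solution is not stationary.

### 4.4 Entropy

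At the fixed point, (4.5), (3.4) and (3.9) give

$$\|h\|_{H^2}\le C\big(m^{-3/4}+|\delta|+\|h\|\,\|h\|_{H^2}\big).$$

Hence $\|h\|_{H^2}\le Cm^{-3/4}$. We use this to evaluate each term of (4.1) for $X=K$.

The matter term (4.3) vanishes. Since $|K|\,d\mathrm{vol}_\Sigma\le C\,dv$, the bound (4.2) gives $\int\rho_K=O(m^{-3/2})$.

The surface $z=0$ has codimension two, so the trace theorem gives $\oint|h|^2\le C\|h\|_{H^2}^2$. Thus $S-S_y=O(m^{-3/4})$. By fact 2 of section 2.3, the horizon term is $T_y(S-S_y)+O(m^{-3/2})$.

The remaining term involves only $\hat g$. This metric and the core induce the same metric $\gamma$ on $\Sigma$. Their extrinsic curvatures $\mathcal K$ and $\mathcal K_0$ are trace free, and they differ by $O(\delta)$ on a compact set. We have $K=Nn+W\cdot\xi$ and $\mathcal K=-\mathcal L_{W\cdot\xi}\gamma/2N$. Since the core satisfies the constraints,

$$8\pi\int j_K(\hat g)=\int\Big[\frac N2\big(|\mathcal K_0|^2-|\mathcal K|^2\big)+\mathrm{div}_\gamma(\mathcal K-\mathcal K_0)(W\cdot\xi)\Big]d\mathrm{vol}_\Sigma=\int\frac N2|\mathcal K-\mathcal K_0|^2\,d\mathrm{vol}_\Sigma .$$

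The last step is an integration by parts, and the result is $O(m^{-2})$.

Finally, $Q_K(g)=\mathcal E_{y_*}-\delta\cdot J$ and $Q_K(\hat g)=\mathcal E_y-(\delta_1+\delta_2)J_y$. Equation (4.1) becomes

$$\mathcal E_{y_*}=\mathcal E_y+T_y(S-S_y)+\sum_i\delta_i(J_i-J_y)+O(m^{-3/2}).$$

Let $\mathcal E(S)$ be the twist of the core with entropy $S$. By Taylor's theorem, the first two terms on the right equal $\mathcal E(S)+O(m^{-3/2})$. Therefore

$$\mathcal E(S)=\mathcal E(S_{y_*})-\frac{4(J_1+J_2-2J_{y_*})+o(1)}m.$$

Since $\mathcal E'(S_{y_*})=T_{y_*}$, this is the last formula in (2.7). The theorem is proved. ∎

### 4.5 Phase diagram

Fix any $J_1,J_2>0$. All sufficiently small $y$ lie outside $\mathcal Y$ and have $J_y<\min(J_1,J_2)$. So black holes with these angular momenta exist at *every* energy in some interval immediately above $J_1+J_2$.

At the other extreme, $y$ may be as large as we like. As $m\to\infty$, the fraction of the energy carried by the hair tends to $(J_1+J_2-2J_y)/E$. This can be any number between zero and one.

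Consider now the plane $J_1=J_2=J$ studied by DHS. Myers-Perry-AdS black holes fill the region above their extremal curve, on which $\Omega>1$ [3]. Along that curve the first law gives $d\mathcal E=2(\Omega-1)dJ$, so the twist increases with $J$.

At fixed twist $\mathcal E_y$, these black holes therefore exist in an interval $0\le J<J_{\rm ext}$. Their angular velocity starts at zero, ends above one, and equals one only at the core $J=J_y$. The condition $J>J_y$ in the theorem thus covers all the superradiant black holes, and all the charges between extremality and the BPS bound.

For $J_y<J<J_{\rm ext}$ the first law reads $T\,dS=2(1-\Omega)dJ$. The vacuum entropy is then strictly less than $S_y$. By (2.7), for $y\notin\mathcal Y$, all but finitely many of our black holes have more entropy than the Myers-Perry-AdS black hole with the same charges.

## 5 Discussion

We have shown that a fixed theory with two scalars contains infinitely many black holes with one Killing field at the same energy and angular momenta. They fill the superradiant wedge of the equal-spin phase diagram, apart from a discrete set of lines, and an open region of unequal spins. The grey galaxy entropy is thereby obtained as a limit of horizon areas of exact, smooth solutions of the classical equations.

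The result bears on a puzzle raised in [3] and developed in [8]. Passing to ever larger $m$ drives the angular velocity to one, which seemed to call for a limiting hairy solution with $\Omega=1$. Along our sequences the limit on compact sets is instead the vacuum core. The excess angular momentum moves out to $r\sim\sqrt m$ and is lost from the limit, as anticipated in [9]. We have not shown that time evolution follows such a sequence. Each member has $\Omega_i>1$, and in view of [22] we expect it to be unstable.

Three questions remain open. First, we do not know whether $\mathcal Y$ is empty. Its points are the cores with an admissible zero mode, and we have proved only that they are isolated and absent for small cores. Second, we have not treated superradiant charges for which only one $J_i$ exceeds $J_y$. These include the "rank 2" regions of [10], where the core should have unequal spins. Third, as in [3], it is the scalars that reduce the symmetry to a single Killing field, while the metric alone keeps $\partial_t$, $\xi_1$ and $\xi_2$. For the vacuum resonators of [5] the device (3.2) is unavailable, and another method would be needed.

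## Appendix A. Static perturbations of the Schwarzschild-Tangherlini metric

Here we prove the vanishing statement used in Proposition 1. Related results, obtained from master equations, appear in [23, 24]. With our symmetries a short direct argument is available.

Let

$$G=f\,d\tau^2+\frac{dr^2}f+r^2d\Omega_3^2,\qquad f=1-r^{-2}.$$

Let $h$ be a smooth real solution of $\nabla^*\nabla h=2\mathring Rh$ with $|h|=O(r^{-3/2})$. Assume that it is invariant under the three rotations and under $(\tau,\tilde\phi)\to(-\tau,-\tilde\phi)$. We claim that $h=0$.

Elliptic estimates on balls of radius $r/2$, with the $\tau$ circle unwrapped, give $|\nabla h|=O(r^{-5/2})$. Since $G$ is Ricci flat, the trace and divergence of $h$ are annihilated by $\nabla^*\nabla$. They decay, so they vanish by the maximum principle. Thus $h$ solves the linearised vacuum equations. Its $SO(4)$ average satisfies the same hypotheses, so it is enough to treat two cases.

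### A.1 Perturbations with zero average

The sectional curvatures are $3/r^4$ in the $(\tau,r)$ plane, $1/r^4$ in planes tangent to the sphere, and $-1/r^4$ in mixed planes. In an orthonormal frame ordered as $(\tau,r,S^3)$, write

$$h=\psi\,h_0+h_1+h_2,\qquad h_0=\frac1{\sqrt{30}}\,\mathrm{diag}(3,3,-2,-2,-2).$$

Here $h_1$ has exactly one index along the sphere, and $h_2$ is trace free in each of the two diagonal blocks. The operator $r^4\mathring R$ equals $5$ on $h_0$ and $1$ on $h_1$. On the two blocks of $h_2$ it equals $-3$ and $-1$. Hence

$$2\langle\mathring Rh,h\rangle\le r^{-4}(10\psi^2+2|h_1|^2).$$

The positive function $r^{-2}$ solves $-\Delta r^{-2}=4r^{-4}\,r^{-2}$. This gives the Hardy inequality

$$\int_1^\infty f\,|\nabla_{\partial_r}h|^2\,r^3dr\ge4\int_1^\infty r^{-4}|h|^2\,r^3dr.$$

For a unit vector $e_j$ tangent to the sphere, $\langle\nabla_jh,h_0\rangle=e_j\psi-\langle h,\nabla_jh_0\rangle$, and

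$$\langle h,\nabla_jh_0\rangle=\frac{10}{\sqrt{30}}\,\frac{\sqrt f}r\,h_{rj}.$$

Let $\mathsf D$ be the gradient on the unit sphere. Then

$$\sum_j|\nabla_jh|^2\ge r^{-2}|\mathsf D\psi-v|^2,\qquad\text{with}\quad |v|^2\le\tfrac53f\,|h_1|^2.$$

Multiply the equation by $h$ and integrate. The boundary term vanishes, and the three bounds above give

$$0\ge\int\Big[r^{-2}|\mathsf D\psi-v|^2+r^{-4}\big(2|h_1|^2-6\psi^2+4|h_2|^2\big)\Big]. \tag{A.1}$$

By Cauchy-Schwarz and $r^2+\frac56fr^4\le r^4$,

$$|\mathsf D\psi|^2\le r^4\big(r^{-2}|\mathsf D\psi-v|^2+2r^{-4}|h_1|^2\big).$$

On each sphere $\psi$ has zero mean. It is also even under the antipodal map $\tilde\phi_i\to\tilde\phi_i+\pi$. It therefore contains only harmonics of degree at least two, and $\int|\mathsf D\psi|^2\ge8\int\psi^2$. So (A.1) implies

$$0\ge\int r^{-4}(2\psi^2+4|h_2|^2),$$

and $\psi$ and $h_2$ vanish. Returning to (A.1) gives $h_1=0$.

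### A.2 Spherically symmetric perturbations

By the reflection symmetry, $h=\mathrm{diag}(h_\tau,h_r,h_s,h_s,h_s)$. On $r>1$, subtract $\mathcal L_{Y\partial_r}G$ with $Y=rh_s/2$. This puts the perturbation in the gauge where $r$ is the area radius. By the linearised Birkhoff theorem, what remains is a change of mass and a constant rescaling of $\tau$. Thus, for constants $a$ and $b$,

$$h_\tau=a-\frac b{r^2f}+\frac{Yf'}f,\qquad h_r=\frac b{r^2f}+2Y'-\frac{Yf'}f,\qquad h_s=\frac{2Y}r.$$

Decay at infinity gives $a=0$. The vanishing trace gives $Y'+3Y/r=0$, so $Y=Y_0r^{-3}$. Boundedness of $h_\tau$ at $r=1$ gives $b=2Y_0$.

At $r=1$ we then have $h_\tau=-4Y_0$ and $h_r=-2Y_0$. Continuity at the origin of the $(\tau,r)$ plane requires these to be equal. Hence $Y_0=0$ and $h=0$. ∎
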